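\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}

\title[Spherical caps of Julia limiting directions]{Growth on Rays and Spherical Caps of Julia Limiting Directions of Quasiregular Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fletcher and Steranka gave a lower bound, in terms of dimension, dilatation and order, for the area of some component of the set of Julia limiting directions of a transcendental-type quasiregular mapping. We give a short proof of their theorem. It replaces sectors by finitely many rays, and non-linear potential theory by a single energy inequality. The proof also gives more: the set contains a spherical cap of the required area, and the order may be replaced by the lower order.
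\end{abstract}
\maketitle

\section{Introduction}
\subsection{Julia limiting directions}

Let $n\geq 2$. Bergweiler and Nicks \cite{BN} extended the Fatou-Julia theory of entire functions to quasiregular mappings $f\colon\R^n\to\R^n$ of transcendental type. Their theory divides $\R^n$ into the Julia set $J(f)$ and the quasi-Fatou set $QF(f)$. This paper concerns the directions in which $J(f)$ approaches infinity.

\begin{definition}
A point $\zeta$ of the unit sphere $S^{n-1}$ is a Julia limiting direction of $f$ if $x_k/|x_k|\to\zeta$ for some points $x_k\in J(f)$ with $|x_k|\to\infty$. These directions form a closed set, written $L(f)$.
\end{definition}

For a transcendental entire function of finite lower order $\lambda_f$, Qiao \cite{Qiao} proved that $L(f)$ contains an arc of length $\min(\pi/\lambda_f,2\pi)$. Fletcher \cite{Fletcher} began the study of $L(f)$ in space, and Fletcher and Steranka then obtained the following counterpart of Qiao's theorem. In it, $\mu_f$ is the order of $f$, $m$ is area on $S^{n-1}$, and $\omega_{n-1}=m(S^{n-1})$. The hull $T(U)$ is obtained by adding to $U$ the bounded components of its complement. Negative powers of $0$ are read as $+\infty$.

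\begin{theorem}[\cite{FS}, Theorem 1.2]\label{thm:FS}
Suppose that $f\colon\R^n\to\R^n$ is $K$-quasiregular and of transcendental type, that $\mu_f<\infty$, and that every component $U$ of $QF(f)$ has $T(U)\neq\R^n$. Then some component $E$ of $L(f)$ satisfies
\[ m(E)\geq\min\bigl(c_nK^{(2-2n)/n}\mu_f^{1-n},\,\omega_{n-1}\bigr), \]
with $c_n>0$ depending only on $n$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. It turns out to be easier to prove a stronger statement which, like Qiao's, involves the lower order $\lambda_f\leq\mu_f$ and produces a ball in $S^{n-1}$.

\begin{theorem}\label{thm:cap}
Suppose that $f\colon\R^n\to\R^n$ is $K$-quasiregular and of transcendental type, that $\lambda_f<\infty$, and that every component $U$ of $QF(f)$ has $T(U)\neq\R^n$. Then $L(f)$ contains a closed spherical cap of angular radius
\begin{equation}\label{eq:delta}
\delta=\min\bigl(b_nK^{-2/n}\lambda_f^{-1},\,\pi\bigr),
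\end{equation}
with $b_n>0$ depending only on $n$.
\end{theorem}

The two extreme cases strengthen \cite[Corollaries 1.3 and 1.4]{FS}.

\begin{corollary}
Let $f$ be as in Theorem \ref{thm:cap}, but allow $\lambda_f=\infty$. If $\lambda_f\leq b_nK^{-2/n}/\pi$, then $L(f)=S^{n-1}$. If $L(f)$ has empty interior, then $\lambda_f=\infty$.
\end{corollary}

\subsection{Phragm\'en-Lindel\"of principles}

We keep the overall strategy of \cite{Qiao} and \cite{FS}. In directions outside $L(f)$ the mapping grows at most polynomially. If $L(f)$ is too small, a Phragm\'en-Lindel\"of principle spreads this bound to all directions, which is impossible for a mapping of transcendental type.

In \cite{FS} the principle is applied in sectors. The components of $L(f)$ must therefore be enclosed in small domains whose boundaries avoid $L(f)$, and this is done with quasicomponents. The principle itself, \cite[Theorem 1.9]{FS}, rests on the comparison principle for sub-$F$-extremals, the boundary behavior of $F$-harmonic measure, and the estimate for that measure due to Granlund, Lindqvist and Martio \cite{GLM}.

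Our observation is that nothing needs to be enclosed. The Sobolev exponent $n$ exceeds the dimension of $S^{n-1}$, so a finite set of zeros already gives a Poincar\'e inequality on the sphere. Consequently it is enough to control $f$ on finitely many rays, even though these do not separate space when $n\geq3$.

\begin{definition}
Let $0<\delta\leq\pi$. A set $Z\subset S^{n-1}$ is $\delta$-dense if it meets every closed spherical cap of angular radius $\delta$.
\end{definition}

\begin{theorem}\label{thm:PL}
Let $f\colon\R^n\to\R^n$ be $K$-quasiregular and of transcendental type, and let $Z\subset S^{n-1}$ be finite and $\delta$-dense. If $\log^+|f(t\zeta)|=O(\log t)$ as $t\to\infty$ for each $\zeta\in Z$, then
\[ \lambda_f\geq d_nK^{-2/n}\delta^{-1}, \]
with $d_n>0$ depending only on $n$.
\end{theorem}

Apart from the calculus of Sobolev functions and Morrey's inequality, our proofs use only the four standard facts (F1)--(F4) listed in section 2. No result of \cite{FS} or \cite{GLM} is used. In particular, the principle for general sub-$F$-extremals in \cite{FS} is bypassed rather than reproved. The polynomial bound outside $L(f)$, which \cite{FS} quotes from \cite{Fletcher}, is proved here too.

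The individual techniques have earlier sources. Martio, Miklyukov and Vuorinen \cite{MMV} obtain Wiman and Arima theorems for quasiregular mappings from energy estimates and Poincar\'e constants of spherical cross-sections, and Theorem \ref{thm:PL} belongs to that circle of ideas. Bounding a Poincar\'e constant by the inradius, when the exponent exceeds the dimension, is well known in Euclidean space; see for example \cite{BB}. Our weighted cut-off function is in the style of Agmon \cite{Agmon}. Finally, the device of subtracting a multiple of $\log R$, and comparing two radii of which one is a power of the other, is taken from the proof of \cite[Theorem 1.9]{FS}.

Section 2 collects the background and two integral inequalities. Theorem \ref{thm:PL} is proved in section 3, and the bound on rays in section 4. Section 5 combines them to give Theorems \ref{thm:cap} and \ref{thm:FS}.

\section{Preliminaries}

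We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and put $B(r)=B(0,r)$ and $S(r)=\partial B(r)$. With $d$ the angular distance on $S^{n-1}$ and $0<\delta\leq\pi$, let $D(\zeta,\delta)=\{\xi\in S^{n-1}:d(\xi,\zeta)\leq\delta\}$. The area of this cap is proportional to $\int_0^\delta\sin^{n-2}\theta\,d\theta$, so $m(D(\zeta,\delta))/\delta^{n-1}$ is bounded and non-increasing in $\delta$. Hence, for some constant $\kappa_n$,
\begin{equation}\label{eq:area}
\omega_{n-1}(\delta/\pi)^{n-1}\leq m(D(\zeta,\delta))\leq\kappa_n\delta^{n-1}.
\end{equation}

\subsection{Quasiregular Dynamics}

Our reference for quasiregular mappings is \cite{Rickman}. A continuous mapping $f\in W^{1,n}_{\mathrm{loc}}(\R^n,\R^n)$ is $K$-quasiregular if, almost everywhere,
\begin{equation}\label{eq:qr}
|f'|^n\leq KJ_f\quad\text{and}\quad J_f\leq K\min_{|h|=1}|f'h|^n.
\end{equation}
Here $|f'|$ is the operator norm and $J_f$ is the Jacobian. The mapping is of transcendental type if it has no limit, finite or infinite, at $\infty$. With $M(r,f)=\max_{S(r)}|f|$, the lower order is
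\[ \lambda_f=\liminf_{r\to\infty}\,(n-1)\frac{\log\log M(r,f)}{\log r}, \]
and the order $\mu_f$ is the corresponding upper limit.

For $G\subset\R^n$ open and $F\subset G$ compact, call $u\in C_0^\infty(G)$ admissible if $u\geq0$ in $G$ and $u\geq1$ on $F$. The capacity $\capa(G,F)$ is the infimum of $\int|\nabla u|^n$ over admissible $u$. The Julia set $J(f)$ consists of the points $x$ such that $\bigcup_{k\geq1}f^k(N)$ omits only a set of capacity zero for every neighborhood $N$ of $x$. Its complement is $QF(f)$.

The following facts hold for every $K$-quasiregular $f\colon\R^n\to\R^n$ of transcendental type.
\begin{itemize}
\item[(F1)] The mapping $f$ is open \cite[Theorem I.4.1]{Rickman}, and so $M(r,f)$ increases with $r$.
\item[(F2)] We have $\capa(f(G),f(F))\leq K\capa(G,F)$ for all $G,F$ as above \cite[Theorem II.10.11]{Rickman}.
\item[(F3)] We have $\log M(r,f)/\log r\to\infty$ as $r\to\infty$ \cite[Lemma 3.4]{Ber}.
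\item[(F4)] We have $f(QF(f))\subset QF(f)$. This follows at once from (F1) and the definition of $J(f)$; see \cite[Section 1]{BN}.
\end{itemize}

\subsection{Sobolev Functions on Spheres}

There is a constant $A_n$ such that every continuous $w\in W^{1,n}(S^{n-1})$ and every cap $D=D(\zeta,\delta)$ satisfy
\begin{equation}\label{eq:morrey}
(\osc_D w)^n\leq A_n\delta\int_D|\nabla w|^n\,dm,
\end{equation}
where $\osc_Dw=\max_Dw-\min_Dw$. For $\delta\leq\pi/2$ the cap is uniformly bi-Lipschitz equivalent to a ball of radius $\delta$ in $\R^{n-1}$, and \eqref{eq:morrey} is Morrey's inequality on that ball \cite[Section 4.5.3]{EG}. The case $\delta>\pi/2$ follows, because each point of $D$ then lies together with $\zeta$ in a closed hemisphere contained in $D$.

We need two consequences. The first is Gehring's classical oscillation estimate.

\begin{lemma}\label{lem:sphere}
Let $v\in W^{1,n}_{\mathrm{loc}}(\R^n)$ be continuous and real-valued.
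\begin{itemize}
\item[(a)] If $0<r_1<r_2$ and $\osc_{S(t)}v\geq h\geq0$ for all $t\in(r_1,r_2)$, then
\[ h^n\log\frac{r_2}{r_1}\leq\pi A_n\int_{B(r_2)}|\nabla v|^n. \]
\item[(b)] Let $Z$ be $\delta$-dense and put $a_n=(\kappa_nA_n)^{1/n}$. For almost every $t>0$ such that $v$ vanishes on $tZ$,
\[ \int_{S(t)}|v|^n\leq(a_n\delta t)^n\int_{S(t)}|\nabla v|^n. \]
\end{itemize}
\end{lemma}

\begin{proof}
For almost every $t$, the function $w(\xi)=v(t\xi)$ lies in $W^{1,n}(S^{n-1})$ and $|\nabla w(\xi)|\leq t|\nabla v(t\xi)|$ almost everywhere.

In (a), inequality \eqref{eq:morrey} with $\delta=\pi$ gives $h^n/t\leq\pi A_n\int_{S(t)}|\nabla v|^n$. Now integrate in $t$.

In (b), the function $w$ has a zero in every cap $D(\xi,\delta)$, so
\[ |w(\xi)|^n\leq A_n\delta\int_{D(\xi,\delta)}|\nabla w|^n\,dm. \]
Integrate in $\xi$. Fubini's theorem and \eqref{eq:area} give $\int|w|^n\,dm\leq(a_n\delta)^n\int|\nabla w|^n\,dm$, and (b) follows by scaling.
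\end{proof}

\subsection{An Energy Inequality}

The next lemma is the usual Caccioppoli inequality for $\log|f|$. We include its proof because the power of $K$ matters.

\begin{lemma}\label{lem:energy}
Let $f\colon\R^n\to\R^n$ be $K$-quasiregular, let $\tau\in\R$, and put $v=\max(\log|f|-\tau,0)$. Every compactly supported Lipschitz function $\eta\geq0$ satisfies
\[ \int\eta^n|\nabla v|^n\leq n^nK^2\int v^n|\nabla\eta|^n. \]
\end{lemma}

\begin{proof}
The vector field $V=|f|^{-n}(\adj f')f$, where $\adj$ denotes the adjugate matrix, is weakly divergence free on $\{f\neq0\}$. For smooth mappings this is the Piola identity $\dive[(\adj f')(W\circ f)]=J_f\,(\dive W)\circ f$, applied to the divergence-free field $W(y)=y/|y|^n$. In general, the mollifications of $f$ converge locally uniformly and in $W^{1,n}_{\mathrm{loc}}$, so their fields converge to $V$ in $L^{n/(n-1)}$ on compact subsets of $\{f\neq0\}$. The function $\eta^nv$ is in $W^{1,n}$ and has compact support in $\{f\neq0\}$, and therefore
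\begin{equation}\label{eq:test}
\int V\cdot\nabla(\eta^nv)=0.
\end{equation}

Outside $P=\{v>0\}$, both $v$ and $\nabla v$ vanish almost everywhere. On $P$ put $\sigma=J_f^{1/n}/|f|$. There $\nabla v=(f')^Tf/|f|^2$, while \eqref{eq:qr} gives $|f'|\leq K^{1/n}J_f^{1/n}$ and $|\adj f'|\leq K^{1/n}J_f^{(n-1)/n}$. Thus, almost everywhere on $P$,
\[ V\cdot\nabla v=\sigma^n,\qquad|V|\leq K^{1/n}\sigma^{n-1},\qquad|\nabla v|\leq K^{1/n}\sigma. \]
Write $\|\cdot\|$ for the norm of $L^n(P)$. By \eqref{eq:test} and H\"older's inequality,
\[ \|\eta\sigma\|^n=-n\int_Pv\,\eta^{n-1}\,V\cdot\nabla\eta\leq nK^{1/n}\|\eta\sigma\|^{n-1}\|v\nabla\eta\|. \]
As $\|\eta\sigma\|$ is finite, we get $\|\eta\nabla v\|\leq K^{1/n}\|\eta\sigma\|\leq nK^{2/n}\|v\nabla\eta\|$.
\end{proof}

\section{A Phragm\'en-Lindel\"of Principle for Rays}

Lemma \ref{lem:energy} bounds $\nabla v$ by $v$, and Lemma \ref{lem:sphere}(b) bounds $v$ by $\nabla v$. We choose $\eta$ so that the two bounds cancel on a long annulus.

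\begin{proof}[Proof of Theorem \ref{thm:PL}]
Put $q=(na_nK^{2/n}\delta)^{-1}$. We show that $\lambda_f\geq(n-1)q$, which is the claim with $d_n=(n-1)/(na_n)$.

Since $Z$ is finite and $f$ is continuous, there is $p>0$ such that $|f(t\zeta)|\leq R^p$ whenever $\zeta\in Z$, $R\geq2$ and $0\leq t\leq R$. For $R\geq2$ and $0<r<R/4$, define
\[ v=\max(\log|f|-p\log R,\,0), \]
so that $v$ vanishes on $tZ$ for all $t\in[0,R]$, and define
\[ \eta(x)=\begin{cases}
1,&|x|\leq2r,\\
(2r/|x|)^q,&2r\leq|x|\leq R/2,\\
(4r/R)^q\max(2-2|x|/R,\,0),&|x|\geq R/2.
\end{cases} \]
Below, $C_1$ and $C_2$ depend only on $n$, $K$ and $\delta$.

The function $\eta$ is radial, and $|\nabla\eta|=q\eta/|x|$ on the annulus $G=\{2r<|x|<R/2\}$. Applying Lemma \ref{lem:sphere}(b) on the spheres $S(t)\subset G$, we obtain
\[ n^nK^2\int_Gv^n|\nabla\eta|^n\leq n^nK^2(qa_n\delta)^n\int_G\eta^n|\nabla v|^n=\int_G\eta^n|\nabla v|^n<\infty. \]
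We may therefore remove $G$ from both integrals in Lemma \ref{lem:energy}. On $B(R)$ we have $v\leq\log^+M(R,f)$ by (F1), so what remains gives
\begin{equation}\label{eq:decay}
\int_{B(2r)}|\nabla v|^n\leq n^nK^2\int_{B(R)\setminus B(R/2)}v^n|\nabla\eta|^n
\leq C_1\Bigl[\Bigl(\frac rR\Bigr)^q\log^+M(R,f)\Bigr]^n.
\end{equation}

For $r<t<2r$, the function $v$ has a zero on $S(t)$. By (F1), its maximum on $S(t)$ is at least $\log M(r,f)-p\log R$. Hence Lemma \ref{lem:sphere}(a) and \eqref{eq:decay} yield
\begin{equation}\label{eq:two}
\log M(r,f)\leq p\log R+C_2\Bigl(\frac rR\Bigr)^q\log^+M(R,f).
\end{equation}

Suppose that $\lambda_f<(n-1)q$. Then there is $\rho\in(0,q)$ such that $\log^+M(R,f)\leq R^\rho$ for arbitrarily large $R$. For these $R$ take $r=R^{1-\rho/q}$, which tends to infinity and is eventually less than $R/4$. Since $(r/R)^q=R^{-\rho}$, inequality \eqref{eq:two} gives
\[ \log M(r,f)\leq\frac{pq}{q-\rho}\log r+C_2 \]
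for arbitrarily large $r$. This contradicts (F3).
\end{proof}

\section{Rays in the Quasi-Fatou Set}

The following lemma is the only place where dynamics enters. It is a version for rays of \cite[Theorem 4.2]{Fletcher}, which in turn extends \cite[Lemma 1]{Qiao}. Like Fletcher, we compare a conformal invariant in the source and in the image. Working with spheres that meet $J(f)$ lets us omit the hyperbolic-type metrics and the theorem on hollow quasi-Fatou components that are used there.

\begin{lemma}\label{lem:ray}
Let $f\colon\R^n\to\R^n$ be $K$-quasiregular and of transcendental type, and suppose that every component $U$ of $QF(f)$ has $T(U)\neq\R^n$. If $\zeta\in S^{n-1}\setminus L(f)$, then $\log^+|f(t\zeta)|=O(\log t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $\zeta\notin L(f)$, there are $\varepsilon,t_0>0$ such that $G_t=B(t\zeta,2\varepsilon t)$ lies in $QF(f)$ for all $t\geq t_0$. Let $U$ be the component of $QF(f)$ containing the ray $\{t\zeta:t\geq t_0\}$. If $s\geq t_0$ and $S(s)$ misses $J(f)$, then $S(s)\subset U$, because $S(s)$ is connected and meets the ray. In that case $B(s)\subset T(U)$. As $T(U)\neq\R^n$, there is $s_0\geq1$ such that $S(s)$ meets $J(f)$ for every $s\geq s_0$.

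Put $\phi(t)=\max(|f(t\zeta)|,s_0)$ and $F_t=\overline{B(t\zeta,\varepsilon t)}$. Suppose that $t_0\leq t\leq t'\leq(1+\varepsilon)t$ and $\phi(t)<\phi(t')$. Each sphere $S(s)$ with $\phi(t)<s<\phi(t')$ meets the connected set $f(F_t)$, which contains $f(t\zeta)$ and $f(t'\zeta)$. It also meets $J(f)$, which is disjoint from $f(G_t)$ by (F4). So every admissible function for $(f(G_t),f(F_t))$, extended by zero, has oscillation at least $1$ on each such sphere. By Lemma \ref{lem:sphere}(a) and (F2),
\[ \log\frac{\phi(t')}{\phi(t)}\leq\pi A_n\capa(f(G_t),f(F_t))\leq\pi A_nK\capa(G_t,F_t). \]
The right-hand side is finite and independent of $t$, since capacity is invariant under similarities. The same bound is trivial if $\phi(t')\leq\phi(t)$. Any large $t$ is reached from $t_0$ in $O(\log t)$ steps of ratio at most $1+\varepsilon$, and so $\log\phi(t)=O(\log t)$.
\end{proof}

\section{Proof of Main Results}

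\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $b_n=d_n/2$, define $\delta\in(0,\pi]$ by \eqref{eq:delta}, and suppose that $L(f)$ contains no closed cap of radius $\delta$. As $L(f)$ is closed, it contains no open cap of radius $\delta$ either. In other words, the open caps of radius $\delta$ with centers outside $L(f)$ cover $S^{n-1}$. The centers of a finite subcover form a finite $\delta$-dense set $Z\subset S^{n-1}\setminus L(f)$.

By Lemma \ref{lem:ray} we may apply Theorem \ref{thm:PL} to $Z$, and we get $\lambda_f\geq2b_nK^{-2/n}/\delta$. Thus $\lambda_f>0$ and $\delta\geq2b_nK^{-2/n}/\lambda_f\geq2\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FS}]
Since $\lambda_f\leq\mu_f<\infty$, Theorem \ref{thm:cap} provides a cap in $L(f)$ whose radius $\delta$ is given by \eqref{eq:delta}. The cap is connected, so it lies in a component $E$ of $L(f)$. By \eqref{eq:area},
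\[ m(E)\geq\omega_{n-1}(\delta/\pi)^{n-1}\geq\min\bigl(c_nK^{(2-2n)/n}\mu_f^{1-n},\,\omega_{n-1}\bigr), \]
where $c_n=\omega_{n-1}(b_n/\pi)^{n-1}$.
\end{proof}

\end{document}
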